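# The Feedback Capacity of the Fully Connected $K$-User Interference Channel with General Gains: A Threshold at Five Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian $K$-user interference channel is considered with general fixed gains and noiseless feedback from each receiver to its own transmitter. When all cross gains are equal, feedback is known to bring every user within a constant of the two-user bound, except when $\mathsf{INR}\approx\mathsf{SNR}$. It is shown that for almost all gains this remains true if and only if $K\le4$. For $K\ge5$, the gap is of exact order $(\log\mathsf{SNR})^{1-1/(K^2-4K+2)}$ in every regime $\mathsf{INR}=\mathsf{SNR}^\alpha$, $\alpha>0$. Moreover, for $K\ge5$ and every matrix of cross gains outside an algebraic hypersurface, a necessary and sufficient condition is given for $K/2$ degrees of freedom with feedback. Rational gains violate this condition. They also lose generalized degrees of freedom throughout the ranges $\alpha<2/3$ and $\alpha>2$, where feedback helps the symmetric channel. The upper bounds hold for arbitrary feedback codes. The coding scheme for $K\ge5$ is a nonlinear form of cooperative interference alignment.

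## I. Introduction

Approximating capacity to within a constant number of bits has been a fruitful way to study interference. Etkin, Tse and Wang [1] did this for the two-user Gaussian interference channel. Suh and Tse [2] did the same with output feedback, and found that the gain from feedback can be unbounded.

Mohajer, Tandon and Poor [3] showed that this gain extends to $K$ users with equal cross gains. Unless $\mathsf{INR}\approx\mathsf{SNR}$, a two-slot scheme called cooperative interference alignment gives each user the two-user feedback rate up to a constant. This exceeds the generalized degrees of freedom (GDoF) without feedback [4] exactly when $\alpha<2/3$ or $\alpha>2$. The symmetric channel was studied further in [5], [6]. For cross gains with arbitrary signs, [3] settles the three-user deterministic model and gives only a sufficient condition for more users.

Much less is known for general gains. Feedback cannot raise the degrees of freedom (DoF) above $K/2$ [7]. Without feedback, $K/2$ is achievable for almost all gains [8] but not for rational gains [9]; see also [10]. Ntranos, Cadambe, Nazer and Caire [11] showed that local feedback permits exact two-slot alignment for three users, and so removes the sensitivity to rationality. Exact alignment for more users has been obtained in other models, namely global feedback [12] and in-band interaction among four users [13]. It has remained open whether local feedback makes the general $K$-user channel behave like a two-user channel.

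In this paper we show that it does for $K\le4$, and that it does not for $K\ge5$. For $K\ge5$ we determine the order of the loss for almost all gains. For generic cross gains we also determine exactly when $K/2$ DoF are achievable.

The starting point is that feedback gives transmitter $k$ two linear forms in the channel inputs: its own input and the interference at its receiver. These span a plane. We show that a good code fixes the entropy of every subspace obtained from the $K$ planes by sums and intersections. Four generic planes in $\mathbb R^4$ have a nontrivial symmetry, as in the four subspace problem [14], and this yields a linear scheme. With five or more planes, sums and intersections can perform arithmetic, and a good code must respect that arithmetic.

Several tools come from earlier work. Submodularity along chains of subspaces underlies the genie chains of [15], and the arithmetic of subspaces is due to von Staudt and von Neumann [16]. Our scheme uses monomials in the gains as in [8], and re-modulates digits in the spirit of aligned network diagonalization [17]. The second-order upper bound uses Tao's conditionally independent copies [18] and a minimization argument modeled on [19], [20]. It is related to bounds for sums of dilates [21], [22]. The number-theoretic input, needed only for Theorem 3, is a theorem of Mikhailov [23].

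Section II states the problem and Section III the results. Section IV studies the noiseless network. Sections V and VI give the coding scheme and the upper bounds, which are combined in Section VII. Section VIII discusses global feedback, and Section IX concludes. Technical lemmas are proved in the appendices.

## II. Problem Statement

There are $K\ge3$ users, and receiver $k$ observes
$$y_k(t)=\sqrt{\mathsf{SNR}}\,g_kx_k(t)+\sqrt{\mathsf{INR}}\sum_{j\ne k}\lambda_{kj}x_j(t)+z_k(t).$$
The gains $g_k,\lambda_{kj}$ are fixed nonzero reals known to all nodes, and $\Lambda=(\lambda_{kj})$ has zero diagonal. The noises are i.i.d. $\mathcal N(0,1)$, and each input has average power at most one. The messages $W_k$ are independent and uniform, and $x_k(t)$ is a function of $(W_k,y_k^{t-1})$. We denote the sum capacity by $C_{\rm sum}$. Logarithms are to base two.

From now on we rescale the inputs to have power $P=\mathsf{INR}\ge4$, so that
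$$y_k=\theta_kx_k+s_k+z_k,\qquad s_k=\sum_{j\ne k}\lambda_{kj}x_j,\qquad\theta_k=g_k\sqrt{\mathsf{SNR}/\mathsf{INR}}.$$
Put $\ell=\frac12\log P$ and $p_k=\frac12\log(1+\theta_k^2)$. Our object is the gap
$$\Delta=\sum_{k=1}^K\Big(\frac\ell2+p_k\Big)-C_{\rm sum}.$$
Up to a constant, each term of the sum is the two-user rate of [2], [3]. Lemma 6 confirms that $\Delta\ge-O(1)$.

For $\mathsf{INR}=\mathsf{SNR}^\alpha$ with $\alpha>0$, the per-user GDoF is
$$d_{\rm FB}(\alpha)=\limsup_{\mathsf{SNR}\to\infty}\frac{C_{\rm sum}}{\frac K2\log\mathsf{SNR}}\ \le\ d_2(\alpha):=\max\Big\{1-\frac\alpha2,\frac\alpha2\Big\}.$$

We also regard $x_k$ and $s_k$ as linear forms on $\mathbb R^K$, and define the planes
$$A_k=\operatorname{span}(x_k,s_k).$$
A subspace of forms is **constructible** if it is obtained from $A_1,\dots,A_K$ by finitely many sums and intersections. A form, or a column of forms, is constructible if its span is. This notion depends only on $\Lambda$.

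We call $\Lambda$ **generic** if it satisfies the general position conditions of Section IV. They exclude only zeros of one nonzero polynomial that depends on $K$. In particular, generic rational matrices are dense.

Constants implied by $O(\cdot)$ may depend on $K$, on $\Lambda$, and on any fixed subspace or matrix under discussion. In Sections III and VII they may also depend on $\alpha$ and the $g_k$. They never depend on $P$ or on the block length. Floors of vectors are taken coordinatewise. We use two standard facts about a random vector $V\in\mathbb R^n$ and side information $S$.

- **(F1)** If $\mathbb E\|V-\hat V(S)\|^2\le n\sigma^2$ for some estimate $\hat V$, then $H(\lfloor V\rfloor\mid S)\le\frac n2\log(1+\sigma^2)+O(n)$.
- **(F2)** If $N$ is Gaussian and independent of $(V,S)$, with covariance between two fixed positive multiples of $I$, then $h(V+N\mid S)=H(\lfloor V\rfloor\mid S)+O(n)$.

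## III. Main Results

The first theorem gives the approximate capacity of small networks. The case $K=3$, $\alpha=1$ is essentially the result of [11].

**Theorem 1.** *Let $K\in\{3,4\}$ and let $\Lambda$ be generic. For every $\alpha\ne1$ and all direct gains, $\Delta=O(1)$ as $\mathsf{SNR}\to\infty$. The same holds for $\alpha=1$, provided each $g_k$ avoids at most two values.*

For five or more users, even the first-order behavior depends on the arithmetic of the gains.

**Theorem 2.** *Let $K\ge5$ and let $\Lambda$ be generic.*

*(a) For $\alpha=1$, the channel has $K/2$ DoF with feedback if and only if none of the forms $g_kx_k+s_k$ is constructible.*

*(b) If $\Lambda$ is rational, then $d_{\rm FB}(\alpha)<d_2(\alpha)$ for all $\alpha<2/3$ and all $\alpha>2$. The same holds at $\alpha=1$ if some $g_k$ is rational.*

The upper bound behind this theorem does not require genericity. It also applies to sign matrices, which form the quasi-symmetric model of [3].

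**Example 1.** Let $K=5$ and $\lambda_{k,k-1}=-1$, with indices modulo 5, and let all other cross gains be $+1$. Then
$$A_1+A_2=\operatorname{span}(x_1,x_2,x_3+x_4,x_5),$$
which does not contain $s_5=x_1+x_2+x_3-x_4$. Hence $A_5\cap(A_1+A_2)=\operatorname{span}(x_5)$. By symmetry every $x_k$ is constructible. So is every $s_k$, which spans $A_k\cap\operatorname{span}(x_j:j\ne k)$. Section VII shows that $d_{\rm FB}(\alpha)<d_2(\alpha)$ for $\alpha<2/3$ and $\alpha>2$, and that $d_{\rm FB}(\alpha)\le1-3\alpha/5$ for $\alpha\le1/2$. Thus one sign change per receiver destroys the GDoF formula of the symmetric channel.

The last theorem describes the capacity for almost all gains.

**Theorem 3.** *Let $K\ge5$. For almost every $\Lambda$,*
$$\Delta=\Theta\Big((\log\mathsf{SNR})^{\,1-\frac1{K^2-4K+2}}\Big)\qquad(\mathsf{SNR}\to\infty).$$
*The lower bound on $\Delta$ holds for every $\alpha>0$ and all direct gains. The upper bound holds for all direct gains if $\alpha\ne1$, and for almost all direct gains if $\alpha=1$.*

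Thus almost every channel has the two-user feedback GDoF, but with an unbounded gap. For $K=5$ the gap is of order $(\log\mathsf{SNR})^{6/7}$.

## IV. The Deterministic Model

In this section we ignore the noise and study the *configuration* $(A_1,\dots,A_K)$. Configurations of $K$ planes in a $K$-dimensional space form an irreducible variety of dimension $2K(K-2)$.

Every configuration in a nonempty Zariski-open set comes from some $\Lambda$, up to a change of coordinates. Indeed, choose forms $x_k\in A_k$ that make up a basis, and let $s_k$ span $A_k\cap\operatorname{span}(x_j:j\ne k)$. A nonempty $GL_K$-invariant Zariski-open condition on configurations is therefore a nonempty Zariski-open condition on $\Lambda$.

**Remark 1.** With the configuration fixed, the line of $x_k$ in $A_k$ can be varied freely. The line of $s_k$ is a nonconstant rational function of the choice of $(x_1,\dots,x_K)$, since replacing $x_j$ by $x_j+\epsilon s_j$ replaces $s_k$ by $s_k+\epsilon\lambda_{kj}\lambda_{jk}x_k$.

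We will choose a basis $\pi_k$ of each $A_k$, written as a column of two forms. The possible joint observations of the transmitters then form the space
$$\mathcal L=\{(\pi_1x,\dots,\pi_Kx):x\in\mathbb R^K\}\subset(\mathbb R^2)^K.$$

For $K=2m$ we require any $m$ of the planes to be independent. If $\xi_j$ is a basis of $A_j$ for $j\le m$, every other plane has a basis $\sum_jM_j\xi_j$ with all $M_j$ invertible. After changing bases,
$$\pi_k=\xi_k\ \ (k\le m),\qquad\pi_k=\xi_1-\sum_{j=2}^mB_{kj}\xi_j\ \ (k>m),\qquad B_{m+1,j}=I.\tag{1}$$
The remaining $(m-1)^2$ matrices $B_{kj}$ are free, subject to open conditions.

### A. Three and Four Users

**Lemma 1.** *For $K\in\{3,4\}$ and generic $\Lambda$, there are non-scalar $2\times2$ matrices $N_k$ such that $(w_k)_k\mapsto(N_kw_k)_k$ maps $\mathcal L$ into itself. The coordinate vectors of $x_k$ and $s_k$ in the basis $\pi_k$ are not left eigenvectors of $N_k$.*

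*Proof.* For $K=4$, (1) has one free matrix $B$, which we require to be non-scalar. Replacing $(\xi_1,\xi_2)$ by $(B\xi_1,B\xi_2)$ multiplies each of $\xi_1,\xi_2,\xi_1-\xi_2,\xi_1-B\xi_2$ by $B$. So take $N_k=B$.

For $K=3$, require the three intersections $A_i\cap A_j$ to be independent lines. Scaling these lines by $1,2,3$ preserves each plane and is non-scalar on it.

By Remark 1, the last assertion is a nonempty open condition on $\Lambda$, and we impose it. ∎

### B. Five or More Users

For even $K\ge6$, we further require $\det(BB'-B'B)\ne0$ for two fixed free matrices $B,B'$ in (1).

For $K=2m+1\ge5$, we require that any $m$ planes be independent and that any $m+1$ span the whole space. We also require, for each $k$, that three fixed $m$-sets $S\not\ni k$ give three distinct lines $A_k\cap\sum_{j\in S}A_j$. This condition is nonempty, because a general plane meets three distinct hyperplanes in three distinct lines.

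Put $d=K^2-4K+1$.

**Lemma 2.** *Let $K\ge5$ and let $\Lambda$ be generic. There are bases $\pi_k$, a finitely generated field $F\subset\mathbb R$, and an $F$-algebra $\mathcal A\subset M_2(\mathbb R)$ containing $I$, with the following properties.*

1. *$\mathcal A$ has an $F$-basis that is an $\mathbb R$-basis of $M_2(\mathbb R)$, and its traces lie in $F$.*
2. *$\pi_1+M\pi_2$ is constructible for every $M\in\mathcal A$.*
3. *If a row vector $u\ne0$ satisfies $uM=0$ for some nonzero $M\in\mathcal A$, then $u\pi_k$ is constructible for every $k$.*
4. *$\mathcal L$ is defined by finitely many equations $\sum_kM_kw_k=0$ with $M_k\in\mathcal A$.*
5. *If $\Lambda$ is rational, then the $\pi_k$ are rational and $\mathcal A=M_2(\mathbb Q)$.*
6. *For almost every $\Lambda$, the field $F$ has a transcendence basis $f_1,\dots,f_d$, where the $f_i$ are fixed, algebraically independent rational functions of $\Lambda$.*

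*Proof.* Let $b=2$ for even $K$ and $b=1$ for odd $K$. Suppose $\xi_1,\dots,\xi_{K/b}$ are constructible columns of $b$ forms that together make up a basis. Note that $K/b\ge3$. Two rules apply.

- **(R1)** If $\sum_lM_l\xi_l$ is constructible, so is $M_i\xi_i+M_j\xi_j$. To see this, add the other $\xi_l$ and intersect with $\operatorname{span}(\xi_i,\xi_j)$.
- **(R2)** If $\xi_i-M\xi_j$ and $\xi_j-N\xi_l$ are constructible, with $i,j,l$ distinct, so is $\xi_i-MN\xi_l$. To see this, add the two spans and intersect with $\operatorname{span}(\xi_i,\xi_l)$.

*Step 1: a basis with all $\xi_i-\xi_j$ constructible.* For even $K$, use (1), applying (R1) to $\pi_{m+1}$ and then (R2).

For odd $K$, choose a basis from the $3K$ constructible lines above. Join $i$ and $j$ if one of these lines has nonzero $i$th and $j$th coordinates. If this graph were disconnected, the space would split into two nonzero summands with each line in one of them. Each $A_k$ would have two of its three lines in one summand, and so would lie in that summand. One summand would then contain $m+1$ planes, which is impossible. So the graph is connected. Rescale the basis along a spanning tree and apply (R1) and (R2).

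*Step 2: arithmetic.* Let $\mathcal R_{ij}$ be the set of $M$ for which $\xi_i-M\xi_j$ is constructible. Each contains $I$. By (R2), they all equal one set $\mathcal R$, which is closed under products. Interchanging $i$ and $j$ shows that $\mathcal R$ contains the inverse of each of its invertible elements. For $M,N\in\mathcal R$,
$$\operatorname{span}(\xi_1-M\xi_2,\xi_3)\cap\operatorname{span}(\xi_1-\xi_3,\xi_2)=\operatorname{span}(\xi_1-M\xi_2-\xi_3).$$
Adding $\operatorname{span}(\xi_1-N\xi_2)$ and intersecting with $\operatorname{span}(\xi_2,\xi_3)$ gives $N-M\in\mathcal R$. Thus $\mathcal R$ is a ring containing $\mathbb Q$. We obtain a third rule.

- **(R3)** If all $M_j\in\mathcal R$ and $M_i=I$ for some $i$, then $\sum_jM_j\xi_j$ is constructible. Its span is the intersection over $j\ne i$ of the spaces $\operatorname{span}(\xi_i+M_j\xi_j,\ \xi_l:l\ne i,j)$.

*Step 3: odd $K$.* Let $F$ be generated by the ratios of the nonzero coordinates of each of the $3K$ lines. By (R1), $F\subset\mathcal R$. Choose $\pi_k$ with coordinates in $F$, and let $\mathcal A=M_2(F)$. By (R3), every subspace defined over $F$ is constructible. Properties 1–4 follow.

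*Step 4: even $K$.* Let $F$ be generated by the traces of all words in the $B_{kj}$. It is a subfield of a finitely generated field, and so is finitely generated. Let $\mathcal A$ be the $F$-span of the words. Since $C=BB'-B'B$ is invertible, $I,B,B',BB'$ is a basis of $M_2(\mathbb R)$. The trace form is nondegenerate, so every word has its coordinates in $F$. This gives property 1.

By (R1), all $B_{kj}$ lie in $\mathcal R$, so $\mathcal R$ is dense in $M_2(\mathbb R)$. Hence some $N\in\mathcal R$ makes $C'=CN-NC$ invertible. The matrices $C,C'$ are traceless and anticommute, so
$$M+CMC^{-1}+C'MC'^{-1}+(CC')M(CC')^{-1}=2\operatorname{tr}(M)I.$$
It follows that $\mathcal A\subset\mathcal R$, which gives property 2. For property 3, take $j\in\{2,3\}\setminus\{k\}$. By (R3), $\pi_k+M\xi_j$ is constructible, and its span meets $A_k$ in the line of $u\pi_k$. Property 4 is (1).

*Step 5: the field.* For rational $\Lambda$, all choices can be made rationally, which gives property 5.

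For property 6, fix the discrete choices above on a Zariski-open set. The generators of $F$ are then $GL_K$-invariant rational functions of the configuration, defined over $\mathbb Q$. Over $\mathbb C$ they determine the configuration up to $GL_K$. For even $K$, this holds because matrices that generate $M_2$ are determined up to simultaneous conjugation by the traces of their words.

A linear map that fixes all the planes fixes the spans of all $\xi_i-M\xi_j$ with $M\in\mathcal R$, and so is scalar. The orbits therefore have dimension $K^2-1$, and our functions generate a field of transcendence degree
$$2K(K-2)-(K^2-1)=d.$$
This field is isomorphic to $F$ whenever the cross gains are algebraically independent. ∎

## V. The Gaussian Network: A Coding Scheme

Define the invertible matrix $G_k$ by $(x_k,s_k)^{\mathsf T}=G_k\pi_k$, and let $u_k=2^{-p_k}(\theta_k,1)G_k$. Then
$$\theta_kx_k+s_k=2^{p_k}u_k\pi_k,$$
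and $\|u_k\|$ is bounded above and below uniformly in $\theta_k$.

The scheme uses two slots and maps $\psi_k:\mathbb R^2\to\mathbb R^2$. In the first slot, transmitter $k$ sends a data symbol $x_k\sim\mathcal N(0,P/2)$. From its feedback it computes
$$w_k=G_k^{-1}(x_k,\ y_k-\theta_kx_k)^{\mathsf T}=\pi_kx+G_k^{-1}(0,z_k)^{\mathsf T}.$$
This vector is Gaussian with covariance comparable to $PI$, and $y_k=2^{p_k}u_kw_k$.

The transmitter then forms $(\hat x_k,\hat s_k)^{\mathsf T}=G_k\psi_k(w_k)$. In the second slot it sends $\hat x_k+\nu_k$, where $\nu_k\sim\mathcal N(0,1)$ is a new data symbol. With the *alignment error* $\varepsilon_k=(\Lambda\hat x)_k-\hat s_k$, the second output is
$$y_k'=2^{p_k}u_k\psi_k(w_k)+\varepsilon_k+\big[\theta_k\nu_k+(\Lambda\nu)_k+z_k'\big].\tag{2}$$
Note that $\varepsilon_k$ is a linear function of $(\psi_j(w_j))_j$ that vanishes on $\mathcal L$.

**Lemma 3.** *If $\mathbb E\hat x_k^2\le P/4$ for all $k$, the following rates are simultaneously achievable:*
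$$R_k=p_k+\tfrac12H\big(\lfloor u_k\psi_k(w_k)\rfloor\ \big|\ u_kw_k\big)-H(\lfloor\varepsilon_k\rfloor)-O(1).$$

*Proof.* The two slots form a memoryless interference channel with inputs $(x_k,\nu_k)$. Random coding with single-user decoding achieves $\frac12I(x_k,\nu_k;y_k,y_k')$, and the power constraints hold with slack.

The first slot gives $I(x_k,\nu_k;y_k)=p_k+O(1)$. Since $(x_k,y_k)$ determines $w_k$, (2) and (F2) give
$$h(y_k'\mid y_k,x_k,\nu_k)\le H(\lfloor\varepsilon_k\rfloor)+O(1).$$
The bracket in (2) is Gaussian and independent of the first slot, with variance comparable to $4^{p_k}$. By (F2) and (F1),
$$h(y_k'\mid y_k)\ge p_k+H\big(\lfloor u_k\psi_k(w_k)\rfloor\mid u_kw_k\big)-H(\lfloor\varepsilon_k\rfloor)-O(1).$$
The chain rule completes the proof. ∎

### A. Linear Alignment for $K\le4$

Take $\psi_k(w)=cN_kw$, with $N_k$ from Lemma 1 and a small constant $c$. Then $\varepsilon_k$ is a linear function of the noise alone, so $H(\lfloor\varepsilon_k\rfloor)=O(1)$. Let $D_k$ be the absolute value of the determinant with rows $u_k$ and $u_kN_k$. Given $u_kw_k$, the variable $u_kN_kw_k$ is Gaussian with variance comparable to $D_k^2P$. Hence
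$$\Delta\le O(1)-\tfrac12\sum_k\log D_k.\tag{3}$$

### B. Nonlinear Alignment for $K\ge5$

We build one map $\psi$, used by all transmitters. Up to errors of small entropy, it is additive and commutes with $\mathcal A$. It is nevertheless far from $\mathbb R$-linear.

Let $f=(f_1,\dots,f_r)$ be a transcendence basis of $F$, where $r=0$ is allowed. Let $\omega_1=I,\omega_2,\dots$ be a basis of $\mathcal A$ over $\mathbb Q(f)$. Let $\omega_i^*$ be the dual basis for the form $\operatorname{Tr}_{F/\mathbb Q(f)}\operatorname{tr}(MN)$. For each equation $\sum_kM_kw_k=0$ of Lemma 2, duality gives
$$\omega_iM_k=\sum_jc^k_{ij}\omega_j,\qquad M_k\omega_j^*=\sum_ic^k_{ij}\omega_i^*,\tag{4}$$
with the same coefficients in both sums. After multiplying the equation by a common denominator, $c^k_{ij}=\sum_ec^k_{ij,e}f^e$ is an integer polynomial.

For an integer $n\ge8$, let $\mathcal B=\{0,\dots,n-1\}^r$. Draw a row vector $\beta$ uniformly from $[-2^{-C_0n},2^{-C_0n}]^2$. The constant $C_0$ is chosen so that $2^n\|\beta f^m\omega_i\|\le1$ for all $i$ and all $m\in\mathcal B$. With $\{\cdot\}$ denoting the fractional part, define the *digit map of level $n$* by
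$$a_{i,m}(w)=\big\lfloor2^n\{\beta f^m\omega_iw\}\big\rfloor,\qquad\Psi(w)=\sum_i\sum_{m\in\mathcal B}a_{i,m}(w)f^{-m}\omega_i^*\in\mathcal A.$$

Let $\mathcal Q_n$ be the set of sums $\sum_{m\in\mathcal B}b_mf^m$, and let $\mathcal M_n$ be the set of sums $\sum_i\sum_{m\in\mathcal B}b_{i,m}f^{-m}\omega_i^*$. In both cases the coefficients are integers of absolute value below $2^n$, not all zero. Neither set contains zero. We call $(n,E)$ *admissible* if $E\ge n^{r+1}$ and
$$|q|\ge2^{-E}\ \ (q\in\mathcal Q_n),\qquad\|u_kM\|\ge2^{-E}\ \ (M\in\mathcal M_n,\ 1\le k\le K).$$

**Lemma 4.** *Let $C_1=C_0+2$.*

*(a) For every $\beta$ and each defining equation of $\mathcal L$, the matrix $\sum_kM_k\Psi(w_k)$ has entropy $O(n^r)$.*

*(b) If $(n,E)$ is admissible and $\|w-w'\|\ge2^{C_1E}$, then*
$$\Pr_\beta\big[\|u_k(\Psi(w)-\Psi(w'))\|<2^{-E}\big]\le2^{-n^{r+1}/2}.$$

*Proof.* (a) By (4), the coefficient of $f^{-m}\omega_i^*$ is $\sum_{k,j,e}c^k_{ij,e}a_{j,m+e}(w_k)$, where digits outside $\mathcal B$ are zero. This is an integer of absolute value $O(2^n)$.

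Call $m$ interior if $m$ and all the $m+e$ lie in $\mathcal B$. For interior $m$, the first identity in (4) shows that the coefficient is congruent modulo $2^n$ to
$$2^n\beta f^m\omega_i\zeta+O(1),\qquad\zeta=\sum_kM_kw_k.$$
The vector $\zeta$ depends only on the noise and has variance $O(1)$. So each of the $O(n^r)$ interior coefficients has entropy $O(1)$. There are $O(n^{r-1})$ other coefficients, or none if $r=0$, and each has entropy $O(n)$.

(b) By admissibility, the event forces all digits of $w$ and $w'$ to agree. Let $\chi=\beta(w-w')$. Since $\omega_1=I$, each $f^m\chi$ with $m\in\mathcal B$ is then within $2^{-n}$ of an integer. The nonnegative function
$$\phi(z)=\frac{\pi^2}4\Big(\frac{\sin(\pi2^{n-1}z)}{2^{n-1}\sin\pi z}\Big)^2$$
is at least one at such points. Its frequencies have absolute value below $2^{n-1}$, and its Fourier coefficients lie in $[0,5\cdot2^{-n}]$.

Expand $\mathbb E\prod_{m\in\mathcal B}\phi(f^m\chi)$. There are at most $2^{n^{r+1}}$ terms. Each nonconstant term has a frequency $q\in\mathcal Q_n$, and
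$$|\mathbb E\exp(2\pi\mathrm iq\chi)|\le\frac{2^{C_0n}}{|q|\,\|w-w'\|}\le2^{-n^{r+1}}.$$
The probability is therefore at most $2(5\cdot2^{-n})^{n^r}\le2^{-n^{r+1}/2}$. ∎

**Lemma 5.** *Let $(n_i,E_i)$, $1\le i\le L$, be admissible, with $n_1\le\dots\le n_L$ and $E_1\le\dots\le E_L\le E_{L+1}:=\ell$. Then*
$$\Delta\le O\Big(E_1+n_L+\sum_{i=1}^L\frac{E_{i+1}}{n_i}\Big).$$

*Proof.* For each $i$, draw $J_i=\lceil2C_1E_{i+1}/n_i^{r+1}\rceil$ independent digit maps of level $n_i$. List all of these maps as $\Psi_1,\dots,\Psi_J$. Draw independent columns $\gamma_j$ uniformly from $[-1,1]^2$, and set
$$\psi(w)=\kappa\sum_{j=1}^J\Psi_j(w)\gamma_j,\qquad\kappa=2^{\ell-C_2n_L}/J.$$
A large constant $C_2$ ensures the power condition of Lemma 3.

The error $\varepsilon_k$ is a function of the sums $\sum_lM_l\psi(w_l)$ over the defining equations of $\mathcal L$. Lemma 4(a) thus gives, for every realization of $\psi$,
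$$H(\lfloor\varepsilon_k\rfloor)=O\Big(\sum_iJ_in_i^r\Big)=O\Big(\sum_iE_{i+1}/n_i\Big).\tag{5}$$

Fix $k$, and let $w,w'$ be conditionally independent copies of $w_k$ given $u_kw_k$. By Jensen's inequality, the average over $\psi$ of $H(\lfloor u_k\psi(w_k)\rfloor\mid u_kw_k)$ is at least $-\log\Pr[\mathcal E]$, where $\mathcal E$ is the event $|u_k(\psi(w)-\psi(w'))|<1$.

Let $\rho=\max_j\|u_k(\Psi_j(w)-\Psi_j(w'))\|$. Over the $\gamma_j$ alone, $\mathcal E$ has probability at most $2/(\kappa\rho)$. Let $i\le L$ be the largest index with $\|w-w'\|\ge2^{C_1E_i}$, and put $i=0$ if there is none. For $1\le j\le i$, Lemma 4(b) gives
$$\Pr[\rho<2^{-E_j}\mid w,w']\le2^{-C_1E_{j+1}}.$$
Splitting the range of $\rho$ at the points $2^{-E_j}$, we obtain for $i\ge1$
$$\Pr[\mathcal E\mid w,w']\le\frac2\kappa\big(2^{E_1}+L\big)+2^{-C_1E_{i+1}}.$$
The variable $\|w-w'\|$ has density $O(2^{-\ell})$. So each value $i<L$, including $i=0$, has probability $O(2^{C_1E_{i+1}-\ell})$. Therefore $\Pr[\mathcal E]=O\big((2^{C_1E_1}+L)/\kappa\big)$, and
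$$-\log\Pr[\mathcal E]\ge\ell-O(E_1+n_L+\log J).$$
The term $\log J$ is absorbed by (5). Apply Lemma 3, and fix a realization of $\psi$ whose sum rate is at least the average. ∎

## VI. The Gaussian Network: An Upper Bound

### A. Entropy of Constructible Subspaces

In this subsection $\Lambda$ need not be generic. Take a reliable code with sum rate at least $C_{\rm sum}-1$, and with block length $T$ so large that the Fano terms are at most $T$. Write $X=(X_k)_k$ and $Y=(Y_k)_k$ for the input and output sequences. Forms and matrices act on sequences one time index at a time.

Let $U$ be the fractional parts of all the outputs. For a form or a column of forms $a$, put
$$e(a)=H(\lfloor aX\rfloor\mid U).$$
For a subspace $A$, define $e(A)$ using a fixed basis. By (F1), the choice of basis matters only up to $O(T)$. Submodularity of entropy and (F1) give
$$e(A+A')+e(A\cap A')\le e(A)+e(A')+O(T).\tag{6}$$
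Put $v=T\ell/2$ and $\Gamma=T(1+\max\{\Delta,0\})$.

**Lemma 6.** *Uniformly in the direct gains, $\Delta\ge-O(1)$, and*

*(a) $e(A)=v\dim A+O(\Gamma)$ for every fixed constructible $A$;*

*(b) $e(u_k\pi_k)\ge2v-O(\Gamma)$ for every $k$.*

*Proof.* We have $h(U)\le0$. Given the messages $W$ and the past outputs, each coordinate of $U$ is a shifted standard Gaussian modulo one, which has bounded density. Hence $I(W;U)=O(T)$.

Define
$$\delta_k=v+Tp_k-TR_k,\qquad c_k=Tp_k-H(\lfloor Y_k\rfloor\mid\lfloor\pi_kX\rfloor,U).$$
Then $\sum_k\delta_k\le T(\Delta+1)$, and $c_k\ge-O(T)$ by (F1).

Let $A$ be any fixed subspace. Choose a set $S$ of $\dim A$ users such that $A$ and the forms $x_j$, $j\notin S$, span the whole space. Fano's inequality gives
$$T\sum_{k\in S}R_k\le H(\lfloor Y\rfloor\mid U,W_{S^c})+O(T)\le e(A)+H(\lfloor Y\rfloor\mid\lfloor AX\rfloor,U,W_{S^c})+O(T).$$

To bound the last entropy, first reveal $\lfloor Y_{S^c}\rfloor$ in time order. At time $t$, the revealed past together with $U$ and $W_{S^c}$ determines $x_j(t)$ exactly for $j\notin S$. With $\lfloor AX\rfloor$, this determines all inputs at time $t$ to within $O(1)$. So each $\lfloor y_j(t)\rfloor$ with $j\notin S$ costs $O(1)$ bits. After this, $X$ is known to within $O(1)$ per coordinate, and each $\lfloor Y_k\rfloor$ with $k\in S$ costs at most $Tp_k-c_k+O(T)$ bits. Therefore
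$$e(A)\ge\sum_{k\in S}(v-\delta_k+c_k)-O(T).\tag{7}$$

Next, $H(W_k\mid Y_k)\le T$, and $(W_k,Y_k)$ determines both $X_k$ and the noisy interference $Y_k-\theta_kX_k$. Using (F1),
$$H(\lfloor\pi_kX\rfloor,\lfloor Y_k\rfloor\mid U)\le H(\lfloor Y_k\rfloor\mid U)+O(T)\le e(u_k\pi_k)+Tp_k+O(T).$$
With the power constraint, this gives
$$e(A_k)\le e(u_k\pi_k)+c_k+O(T)\le2v+c_k+O(T).\tag{8}$$

Since $\lambda_{kj}\ne0$, we may apply (7) to $A_k$ with $S=\{k,j\}$, for any $j\ne k$. Comparison with (8) yields
$$-O(T)\le c_j\le\delta_k+\delta_j+O(T).$$
Summing over pairs gives $\Delta\ge-O(1)$. It also shows that every $|\delta_k+\delta_j|$ is $O(\Gamma)$. Since $K\ge3$, all $|\delta_k|$ and $|c_k|$ are $O(\Gamma)$.

Now (7) and (8) give (b). They also give $e(A)\ge v\dim A-O(\Gamma)$ for every fixed $A$, and the matching upper bound for each $A_k$. If the upper bound holds for $A$ and $A'$, then (6) and the lower bounds imply it for $A+A'$ and $A\cap A'$. Induction proves (a). ∎

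Let $a$ be a fixed nonzero constructible form with $\|u_k\pi_k-a\|\le\eta$. By (F1), $e(u_k\pi_k)\le e(a)+\frac T2\log(1+\eta^2P)+O(T)$. Lemma 6 then gives, for a constant $c>0$,
$$\Delta\ge c\Big(\tfrac14\log P-\tfrac12\log(1+\eta^2P)\Big)-O(1).\tag{9}$$

### B. The Second-Order Bound

For a random vector $V$ with an independent copy $V'$, and a scalar or matrix $M$, define
$$\sigma_M(V)=h(V+MV')-h(V)=I(V';V+MV')\ge0.$$
We have
$$\sigma_{MN}\le\sigma_M+\sigma_N,\qquad\sigma_{M+N}\le\sigma_1+\sigma_M+\sigma_N.\tag{10}$$
Indeed, with a third copy $V''$, data processing gives
$$h(V+MNV'')\le h\big(V+M(V'+NV'')\big)\le h(V+MV')+\sigma_N,$$
$$h\big(V+(M+N)V''\big)\le h(V+V')+I(V'';V+MV'',V'+NV'')\le h(V+V')+\sigma_M+\sigma_N.$$

An integer polynomial has *size at most $n$* if its degree in each variable is at most $n$ and the absolute values of its coefficients sum to at most $2^n$. The next lemma is proved in Appendix A.

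**Lemma 7.** *Let $V$ have finite second moment and finite differential entropy, and let $f_1,\dots,f_d$ be nonzero reals. If $q$ has size at most $n$, where $n\ge1$ is an integer, then*
$$\sigma_{q(f)}(V)\le4\big(1+(d+2)n\big)\Big(\sigma_1(V)+\sigma_{-1}(V)+\sum_i\sigma_{f_i}(V)\Big).$$

Mikhailov [23] proved the following. For almost every $f\in\mathbb R^d$ there is $c>0$ such that every nonconstant integer polynomial $q$ satisfies $\ln|q(f)|>-c(\deg q+\ln\operatorname{ht}q)^{d+1}$. Here $\operatorname{ht}q$ is the largest absolute value of a coefficient. In particular, for a constant $C=C(f)$,
$$|q(f)|\ge2^{-Cn^{d+1}}\quad\text{for all }n\ge1\text{ and all nonzero }q\text{ of size at most }n.\tag{11}$$
The map $\Lambda\mapsto f$ of Lemma 2 has algebraically independent components, so it is a submersion almost everywhere. Hence (11) holds for almost every $\Lambda$. The following consequence is proved in Appendix B.

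**Lemma 8.** *If (11) holds, every $\mu\in[-1,1]$ is within $2^{-\ell}$ of $q(f)$ for some $q$ of size $O(\ell^{1/(d+1)})$.*

**Lemma 9.** *For $K\ge5$ and almost every $\Lambda$, there is $c>0$ such that $\Delta\ge c\,\ell^{d/(d+1)}-O(1)$, uniformly in the direct gains.*

*Proof.* All entropies here are conditional on $U$. Let $V=\pi_1X+N$ and $V_0=\pi_2X+N_0$, where $N,N_0$ are new independent standard Gaussian vectors. By (F2) and Lemmas 2 and 6, for each fixed $M\in\mathcal A$,
$$h(V),\ h(V_0),\ h(V+MV_0)=2v+O(\Gamma),\qquad h(V,V_0)=4v+O(\Gamma).\tag{12}$$

Let $V'$ be a conditionally independent copy of $V$ given $(V_0,U)$. Observe that $V+MV'=(V+MV_0)+M(V'-V_0)$. Apply submodularity to the triple $(V+MV',\,V',\,V'-V_0)$. After changes of variables of determinant one, it reads
$$h(V+MV')+h(V,V',V_0)\le h(V,V')+h(V+MV_0,\,V'-V_0).$$
By (12), the right side is at most $8v+O(\Gamma)$. Also $h(V,V',V_0)=2h(V,V_0)-h(V_0)=6v+O(\Gamma)$. Hence $h(V+MV')\le2v+O(\Gamma)$.

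Let $\bar\sigma_M$ be the average of $\sigma_M$ over the conditional laws of $V$ given $(V_0,U)$. Since $h(V\mid V_0)=2v+O(\Gamma)$, we have shown that
$$\bar\sigma_M=O(\Gamma)\quad\text{for each fixed }M\in\mathcal A.$$
We use this for $\pm I$, for the $f_iI$, and for four elements of $\mathcal A$ that span $M_2(\mathbb R)$.

For a scalar $|\mu|\le2^{-\ell}$, the noise $N$ and the power constraint give $\bar\sigma_\mu\le I(V';N+\mu V')=O(T)$. Lemmas 7 and 8 and (10) then give $\bar\sigma_\mu=O(\Gamma\ell^{1/(d+1)})$ for all $\mu\in[-1,1]$. Applying (10) again,
$$\bar\sigma_M=O\big(\Gamma\ell^{1/(d+1)}\big)\quad\text{uniformly over all real }2\times2\text{ matrices with }\|M\|\le1.\tag{13}$$

Let $u=u_1/\|u_1\|$, let $\tilde u$ be a unit row vector orthogonal to $u$, and take $M=\tilde u^{\mathsf T}u$. In the coordinates $(u,\tilde u)$, the vector $V+MV'$ is $(uV,\ \tilde uV+uV')$. Therefore
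$$\bar\sigma_M\ge2h(uV\mid V_0)-h(V\mid V_0).$$
By (12), $I(V;V_0)=O(\Gamma)$. So Lemma 6(b) and (F2) give $h(uV\mid V_0)\ge2v-O(\Gamma)$. Thus $\bar\sigma_M\ge T\ell-O(\Gamma)$, and comparison with (13) proves the lemma. ∎

## VII. The Generalized Degrees of Freedom and the Gap

As $\mathsf{SNR}\to\infty$, the form $u_k\pi_k=(\theta_kx_k+s_k)/\sqrt{1+\theta_k^2}$ is constant if $\alpha=1$. Otherwise,
$$u_k\pi_k=\begin{cases}s_k+O\big(\sqrt{\mathsf{SNR}/\mathsf{INR}}\big),&\alpha>1,\\ \pm x_k+O\big(\sqrt{\mathsf{INR}/\mathsf{SNR}}\big),&\alpha<1.\end{cases}\tag{14}$$

*Proof of Theorem 1.* For $\alpha\ne1$, Lemma 1 and (14) show that each $D_k$ in (3) has a positive limit. For $\alpha=1$, $D_k$ vanishes for at most two values of $g_k$, since $N_k$ is non-scalar. Lemma 6 supplies the lower bound on $\Delta$. ∎

*Proof of Theorem 2.* (a) If some $g_kx_k+s_k$ is constructible, then (9) with $\eta=0$ shows that $\Delta$ grows linearly in $\log P$.

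Suppose that none is constructible. By property 3 of Lemma 2, $u_kM\ne0$ for all $k$ and all nonzero $M\in\mathcal A$. The sets $\mathcal Q_n$ and $\mathcal M_n$ are finite, so every $n\ge8$ has an admissible $E(n)$ that does not depend on $P$. Lemma 5 with $L=1$ gives $\limsup\Delta/\ell=O(1/n)$. Let $n\to\infty$.

(b) By properties 3 and 5 of Lemma 2, every rational form in $A_k$ is constructible. This settles $\alpha=1$. For $\alpha>2$, apply (9) and (14) with $a=s_k$. For $\alpha<2/3$, apply them with $a=\pm x_k$. Up to $O(1)$, the bracket in (9) is at least
$$\frac{\alpha-2}4\log\mathsf{SNR}\qquad\text{and}\qquad\frac{\min\{\alpha,\,2-3\alpha\}}4\log\mathsf{SNR},$$
respectively. Both coefficients are positive. ∎

The last argument uses only the constructibility of $x_k$ and $s_k$, so it covers Example 1. In that example, (6) also gives
$$e(A_1+A_2+A_5)+e(x_5)\le e(A_1)+e(A_2)+e(A_5)+O(T).$$
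Here $A_1+A_2+A_5$ is the whole space. For $\alpha\le1/2$, (8) and (14) give $e(A_5)\le e(x_5)+c_5+O(T)$. Substituting this together with (7) and (8) yields $\sum_k\delta_k\ge v-O(T)$. Hence $\Delta\ge\frac14\log\mathsf{INR}-O(1)$, which means $d_{\rm FB}(\alpha)\le1-3\alpha/5$.

For Theorem 3 we need one more fact, proved in Appendix B. Call the line of $u\pi_k$ *typical* if there is a constant $C$ such that $\|uM\|\ge2^{-Cn^{d+1}}$ for all $n\ge8$ and all $M\in\mathcal M_n$.

**Lemma 10.** *For $K\ge5$ and almost every $\Lambda$, almost every line in each $A_k$ is typical, and so are the lines of $x_k$ and $s_k$.*

*Proof of Theorem 3.* Note that $d/(d+1)=1-1/(K^2-4K+2)$. The lower bound on $\Delta$ is Lemma 9.

For the upper bound, we claim that there are constants $C,c>0$ such that, for large $\ell$, the pair $(n,Cn^{d+1})$ is admissible whenever $8\le n\le c\,\ell^{1/(d+1)}$. The condition on $\mathcal Q_n$ follows from (11). For $\alpha=1$ and almost all direct gains, the condition on $\mathcal M_n$ is Lemma 10.

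For $\alpha\ne1$, (14) and Lemma 10 place $u_k$ within $2^{-c'\ell}$ of a fixed typical vector, for some $c'>0$. Thus
$$\|u_kM\|\ge2^{-O(n^{d+1})}-2^{-c'\ell+O(n)}\qquad(M\in\mathcal M_n).$$
For small $c$, the second term is at most half the first. This proves the claim.

Decrease $c$ so that $Cc^{d+1}\le1$. Apply Lemma 5 with $n_i=2^{i+2}$ and $E_i=Cn_i^{d+1}$, where $L$ is the largest index with $n_L\le c\,\ell^{1/(d+1)}$. The sum over $i<L$ is geometric, so
$$\Delta\le O\big(n_L^d+\ell/n_L\big)=O\big(\ell^{d/(d+1)}\big).\qquad∎$$

## VIII. The Global Feedback Model

For the symmetric channel, [3] shows that feeding every output back to every transmitter gains at most a constant over local feedback. This does not extend to general gains. Let $\alpha=1$, and let the channel matrix $\mathbf H=\Lambda+\operatorname{diag}(g_k)$ be invertible. With global feedback, the transmitters can send a small multiple of $\mathbf H^{-2}y$ in the second slot. Each receiver then observes a multiple of its own symbol in noise of bounded variance, which gives $K/2$ DoF, as in [12].

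By Theorem 2, global feedback therefore gives strictly more DoF than local feedback for every invertible rational $\mathbf H$ with $K\ge5$ and generic cross gains.

## IX. Conclusion

We have studied the fully connected interference channel with local feedback and general gains. For three or four users with generic gains, feedback achieves the two-user bound to within a constant. From five users on, the arithmetic of the gains constrains every code. Generic rational channels lose degrees of freedom, and almost every channel loses a term of order $(\log\mathsf{SNR})^{1-1/(K^2-4K+2)}$.

Two questions remain open: the exact GDoF of rational channels, and a criterion for $K/2$ DoF that also covers nongeneric cross gains.

## Appendix A: Proof of Lemma 7

We work with conditioned vectors $\mathbf V=(V\mid Z)$ with $I(V;Z)<\infty$, and write $h(\mathbf V)=h(V\mid Z)$. A sum of such objects means the sum of independent copies, conditioned on all their side information. This defines $\sigma_a(\mathbf V)$. Put $\Phi=\sigma_1+\sigma_{-1}+\sum_i\sigma_{f_i}$. This functional is nonnegative and invariant under multiplication of its argument by a nonzero scalar.

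*Step 1: fibring.* For independent $V_1,V_2$ with $S=V_1+V_2$, and with primes denoting independent copies,
$$h(V_1+aV_1')+h(V_2+aV_2')\ge h(S+aS')+h(V_1+aV_1'\mid S,S').$$
Also $h(V_1)+h(V_2)=h(S)+h(V_1\mid S)$. Both relations hold with side information. Subtracting and summing over $a$ gives a form of the fibring inequality of [20]:
$$\Phi(\mathbf V_1+\mathbf V_2)+\Phi(\mathbf V_1\mid\mathbf V_1+\mathbf V_2)\le\Phi(\mathbf V_1)+\Phi(\mathbf V_2).\tag{15}$$

*Step 2: minimization.* Let $L=1+(d+2)n$. Choose $\mathbf V=(V\mid Z)$ so that $\Phi(\mathbf V)+I(V;Z)/L$ is within $\epsilon$ of its infimum over all $Z$. In particular,
$$\Phi(\mathbf V)+I(V;Z)/L\le\Phi(V)+\epsilon.\tag{16}$$

Let $\mathbf S$ be an independent conditioned vector, and let $s\ne0$. Conditioning $\mathbf V$ further on $\mathbf S+s\mathbf V$, and on the side information of $\mathbf S$, increases the mutual information by $h(\mathbf S+s\mathbf V)-h(\mathbf S)$. Near-minimality and (15) therefore give
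$$\Phi(\mathbf S+s\mathbf V)\le\Phi(\mathbf S)+\frac{h(\mathbf S+s\mathbf V)-h(\mathbf S)}L+\epsilon.$$
We use this inequality a number of times that does not depend on $\epsilon$, and let $\epsilon\to0$ at the end. So we omit $\epsilon$ from now on. By induction, if $\mathbf S$ is $\mathbf V$ plus finitely many independent dilates of $\mathbf V$, then
$$\Phi(\mathbf S)\le\Phi(\mathbf V)+\big(h(\mathbf S)-h(\mathbf V)\big)/L.\tag{17}$$

*Step 3: growth.* Let $\mathbf S_0=\mathbf V$ and $\mathbf S_{i+1}=\mathbf S_i+a_i\mathbf S_i'$ for $0\le i<L$. The multipliers $a_i$ are, in order, $-1$ once, each $f_j$ repeated $n$ times, and $1$ repeated $2n$ times. Put $D_i=h(\mathbf S_i)-h(\mathbf V)$. By (17),
$$D_{i+1}\le D_i+\Phi(\mathbf S_i)\le(1+1/L)D_i+\Phi(\mathbf V).$$
Since $(1+1/L)^L<3$, it follows that $D_L\le2L\Phi(\mathbf V)$.

*Step 4: the polynomial.* Let $\mathbf S=\mathbf S_{1+dn}$. It has $s\mathbf V$ as a summand for every signed monomial $s=\pm f^m$ with all $0\le m_j\le n$. Let $\mathbf S^{(j)}$ be a sum of $j$ copies of $\mathbf S$, and put $N=2^n$, so that $\mathbf S_L=\mathbf S^{(N^2)}$.

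By data processing, the increments of $h(\mathbf S^{(j)})$ are nonincreasing in $j$. Hence, conditionally on all side information,
$$I(\mathbf V;\mathbf S^{(N)}+s\mathbf V)\le h(\mathbf S^{(N+1)})-h(\mathbf S^{(N)})\le D_L/N.$$

Write $q(f)$ as a sum of at most $N$ signed monomials $s_j$. Observe each $s_j\mathbf V$, with the same $\mathbf V$, in its own independent noise $\mathbf S^{(N)}$. These observations are independent given $\mathbf V$, so together they carry at most $D_L$ bits about it. Summing them, and adding further noise if there are fewer than $N$, gives $I(\mathbf V;\mathbf S_L+q(f)\mathbf V)\le D_L$. Therefore
$$\sigma_{q(f)}(\mathbf V)\le h(\mathbf S_L+q(f)\mathbf V)-h(\mathbf V)\le2D_L\le4L\Phi(\mathbf V).$$

Removing the conditioning raises $h(\mathbf V+q(f)\mathbf V')$ by at most $2I(V;Z)$, and raises $h(\mathbf V)$ by exactly $I(V;Z)$. With (16),
$$\sigma_{q(f)}(V)\le4L\Phi(\mathbf V)+I(V;Z)\le4L\Phi(V).\qquad∎$$

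## Appendix B: Diophantine Estimates

*Proof of Lemma 8.* At least $2^{n^{d+1}/2}$ integer polynomials have degree below $n$ in each variable and coefficients in $[0,2^{n/2}]$. Their values at $f$ lie in an interval of length $2^{O(n)}$. For large $n$, the pigeonhole principle gives a nonzero difference $q$ of size at most $n$ with $|q(f)|\le2^{-n^{d+1}/4}$.

Combine this with (11), taking $n=\lfloor(s/C)^{1/(d+1)}\rfloor$. We obtain constants $s_0,c>0$ such that every $s\ge s_0$ has a polynomial $q$ of size $O(s^{1/(d+1)})$ with
$$cs\le-\log|q(f)|\le s.$$
Apply this again to the remainder $s+\log|q(f)|\le(1-c)s$, and continue until the remainder is below $s_0$. Size is subadditive under products, and the size bounds decrease geometrically. The product $Q_s$ of these polynomials therefore has size $O(s^{1/(d+1)})$ and satisfies
$$2^{-s}\le|Q_s(f)|\le2^{s_0-s}.$$
For $s<s_0$, take $Q_s=1$.

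Starting from $\mu$, subtract the nearest integer multiple of $Q_s(f)$ for $s=0,1,\dots,\lceil\ell+s_0\rceil$ in turn. The multipliers are $O(1)$, and the final error is at most $2^{-\ell}$. The resulting polynomial has size $O(\ell^{1/(d+1)}+\log\ell)=O(\ell^{1/(d+1)})$. ∎

*Proof of Lemma 10.* Assume property 6 of Lemma 2 and (11). For $M\in\mathcal M_n$, the number $a=\operatorname{tr}(M\omega_j)\in F$ is nonzero for some $j$. Consider the matrix of multiplication by $a$ in a fixed basis of $F$ over $\mathbb Q(f)$. After multiplication by a fixed denominator and a monomial, its entries are integer polynomials in $f$ of size $O(n)$. Its determinant is then a nonzero polynomial of size $O(n)$.

The number $a$ is an eigenvalue of the original matrix, and all eigenvalues have modulus at most $2^{O(n)}$. By (11), $|a|\ge2^{-O(n^{d+1})}$, and hence $\|M\|\ge2^{-O(n^{d+1})}$.

For a uniformly random unit vector $u$, we have $\Pr[\|uM\|\le\eta\|M\|]=O(\eta)$. Since $|\mathcal M_n|=2^{O(n^{d+1})}$, the Borel–Cantelli lemma shows that almost every line in $A_k$ is typical.

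Typicality does not depend on the basis $\omega_i$, as one sees by clearing denominators. It is therefore a $GL_K$-invariant property of the configuration and the line. For almost every configuration, Remark 1 now shows that almost every choice of $(x_1,\dots,x_K)$ makes all the lines of $x_k$ and $s_k$ typical.

The tuples of forms $(x_k,s_k)_k$ can be parametrized in two ways. One is by the configuration, the choice of the $x_k$, and the scales of the $s_k$. The other is by $GL_K$ and $\Lambda$. Fubini's theorem in both parametrizations, together with invariance under $GL_K$, gives the assertion for almost every $\Lambda$. ∎
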